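\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}

\title{Stability thresholds for weak saturation numbers of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} The weak saturation number $\wsat(G,F)$ is the smallest number of edges of $G$ from which all the others can be restored one by one, each completing a copy of $F$. For constant $p$, the value $\wsat(K_n,K_{s,t})$ typically does not change when $K_n$ is replaced by the random graph $G_{n,p}$. The threshold for this stability property was known only for stars. We show that it equals $n^{-1/2}$ for the 4-cycle, and $n^{-1/(t-1)}$ for $K_{s,t}$ when $t\geq s+2$ and either $s=2$ or $t\leq 2s$, up to a logarithmic factor. For all the other $t\geq s+2$, we prove that $n^{-1/(t-1)}$ is the threshold for the two weak saturation numbers to differ by a bounded amount. In particular, the exponent does not depend on $s$. We also bound the threshold for $t\in\{s,s+1\}$.

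\section{Introduction}

Let $F$ and $G$ be graphs. A spanning subgraph $H\subseteq G$ is \emph{weakly $F$-saturated in $G$} if the remaining edges of $G$ can be added to $H$ one after another so that each of them lies in a copy of $F$ at the moment it is added. The smallest number of edges in such an $H$ is the \emph{weak saturation number} $\wsat(G,F)$, and we write $\wsat(n,F)=\wsat(K_n,F)$. It is customary to require also that $H$ is $F$-free, which does not affect the minimum. The study of these numbers goes back to Bollob\'as~\cite{Bol}.

For complete bipartite graphs $K_{s,t}$ with $2\leq s\leq t$, put
$$
\rho(n)=(s-1)n-\binom{s-1}{2}.
$$
Kalai~\cite{Kalai} and Kronenberg, Martins and Morrison~\cite{KMM} proved that, for large $n$,
\begin{equation}\label{eq:bal}
\wsat(n,K_{s,s})=\rho(n),\qquad \wsat(n,K_{s,s+1})=\rho(n)+1.
\end{equation}
It is also shown in~\cite{KMM} that, for $s<t$ and large $n$,
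\begin{equation}\label{eq:kmm}
\rho(n)+\binom{t-s+1}{2}\leq\wsat(n,K_{s,t})\leq(s-1)(n-s)+\binom t2.
\end{equation}
By a theorem of Miralaei, Mohammadian and Tayfeh-Rezaie~\cite{MMT}, the upper bound in~\eqref{eq:kmm} is attained when $s=2$. Small values of $n$ were investigated by Akhmejanova, Vorobyev and Zhukovskii~\cite{AVZ}.

Kor\'andi and Sudakov~\cite{KS} discovered that, when $F$ is a clique and $p$ is constant, the binomial random graph $G_{n,p}$ satisfies
\begin{equation}\label{eq:stab}
\wsat(G_{n,p},F)=\wsat(n,F)
\end{equation}
with high probability (whp). They asked how small $p$ can be for this \emph{stability property} to persist. Bounds for cliques were given in~\cite{BMTZ}, and for the triangle the threshold is $n^{-1/3+o(1)}$~\cite{CPSTZ}. Kalinichenko and Zhukovskii~\cite{KZ} proved~\eqref{eq:stab} for all complete bipartite graphs and constant $p$. They also showed that the threshold for the star $K_{1,t}$, $t\geq3$, has order $n^{-1/(t-1)}(\ln n)^{-(t-2)/(t-1)}$. For $s\geq2$, stability is known to hold down to $p=n^{-\varepsilon}$ for some $\varepsilon=\varepsilon(s,t)>0$~\cite{KMMT}. Locating the threshold for $s\geq2$ is posed as an open problem in~\cite{AVZ}, where the 4-cycle is singled out as the first case to consider.

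In this paper, we find the threshold for the 4-cycle and for all $t\geq s+2$, up to a factor of order $\ln n$. In the latter case it turns out that $K_{s,t}$ behaves like the star $K_{1,t}$, whatever the value of $s$.

\begin{theorem}\label{th1}
Let $s\geq2$ and $t\geq s+2$. There are constants $c,C>0$ such that the difference $\Delta=\wsat(G_{n,p},K_{s,t})-\wsat(n,K_{s,t})$ satisfies the following.
\begin{enumerate}
\item If $p\geq C(\ln n/n)^{1/(t-1)}$, then whp $0\leq\Delta\leq\binom{t-s}{2}$. If, in addition, $s=2$ or $t\leq2s$, then whp $\Delta=0$.
\item If $C\ln n/n\leq p\ll n^{-1/(t-1)}(\ln n)^{-(t-2)/(t-1)}$, then whp
$$
\Delta\geq\frac{c}{(np^{t-1})^{1/(t-2)}\ln n}\to\infty.
$$
\end{enumerate}
\end{theorem}

When $s\geq3$ and $t>2s$, we do not prove the exact equality~\eqref{eq:stab} in the first part, only a bounded difference. Our proof of the equality needs the value of $\wsat(n,K_{s,t})$. We take it from~\cite{MMT} for $s=2$ and compute it in Section~\ref{sc:complete} for $t\leq2s$.

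For the 4-cycle, where $\wsat(n,K_{2,2})=n$, the transition is more abrupt: below the threshold no linear number of edges is sufficient.

\begin{theorem}\label{th2}
There are constants $c,C>0$ such that the following holds.
\begin{enumerate}
\item If $p\geq C\sqrt{\ln n/n}$, then whp $\wsat(G_{n,p},K_{2,2})=n$.
\item If $\ln n/n\ll p\ll1/\sqrt{n\ln n}$, then whp
$$
\wsat(G_{n,p},K_{2,2})\geq\frac{c\min\{p^{-2},n^2p\}}{\ln n}\gg n.
$$
\end{enumerate}
\end{theorem}

In the remaining cases our bounds on the threshold do not match, but they confine it between $n^{-1/(t-1)+o(1)}$ and $n^{-1/t+o(1)}$.

\begin{theorem}\label{th3}
Let $s\geq2$, $t\in\{s,s+1\}$ and $\varepsilon>0$. There is a constant $C$ such that~\eqref{eq:stab} holds whp for $F=K_{s,t}$ when $p\geq C(\ln n/n)^{1/t}$. Moreover:
\begin{enumerate}
\item if $t=s+1$, then the second part of Theorem~\ref{th1} remains valid;
\item if $t=s$ and $\ln n/n\ll p\leq n^{-s/(s^2-s+1)-\varepsilon}$, then, for every constant $K$, whp $\wsat(G_{n,p},K_{s,s})>Kn$.
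\end{enumerate}
\end{theorem}

\paragraph{The method: pivotal steps and common neighbourhoods.} The linear-algebraic method gives the lower bound $\rho(n)$ in $G_{n,p}$ as soon as $p\geq C\ln n/n$, so by itself it cannot detect the threshold. We combine the vectors used in~\cite{Kalai,KMM} with the order in which the edges are added. The $s$-vertex parts of the successive copies of $K_{s,t}$ define an increasing sequence of vector spaces. Whenever this space grows, the initial graph pays with an extra edge, unless the $t$-vertex part contains $t-1$ vertices that have already appeared in $s$-vertex parts. Thus a graph with few extra edges forces $G_{n,p}$ to contain a small set with about $t-1$ edges per vertex. For the 4-cycle, we instead bound the number of pairs that a sparse subgraph of $G_{n,p}$ can close. The upper bounds come from one construction. It first restores the edges between the common neighbourhoods of two small sets, and then shrinks these sets one vertex at a time.

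\paragraph{Organisation.} Section~\ref{sc:pre} introduces the properties of random graphs that the construction needs, and proves the main algebraic lemma. Theorems~\ref{th1},~\ref{th2} and~\ref{th3} are proved in Sections~\ref{sc:1},~\ref{sc:2} and~\ref{sc:3}. Section~\ref{sc:further} lists open questions.

\section{Typical graphs, stresses and pivotal steps}\label{sc:pre}

Throughout the paper $s\leq t$ are fixed, $n$ is large, and
$$
d=s-1\geq1,\qquad w=t-1,\qquad q=t-s=w-d,
$$
so that $\rho(n)=dn-\binom d2$. We write $S+v$ for $S\cup\{v\}$, and $e(G)$ for the number of edges of $G$.

\subsection{Typical graphs}

In our constructions an edge is \emph{present} if it belongs to the initial graph or has already been added. Edges are always added by the following \emph{move}. Let $I$ and $W$ be sets of sizes $d$ and $w$, and let $I,W,\{a\},\{b\}$ be pairwise disjoint. If all pairs between $a$ and $I$ and all pairs between $W$ and $I+b$ are present, then $ab$ completes a copy of $K_{s,t}$ with parts $I+b$ and $W+a$.

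Given a partition $V(G)=V_1\cup V_2$, let $N_i(S)$ be the set of vertices of $V_i$ adjacent to every vertex of $S$. In particular, $N_i(\varnothing)=V_i$. We call $G$ \emph{$h$-typical} if it has a partition such that
\begin{itemize}
\item[(P1)] $|N_i(S)|\geq2t$ for $i=1,2$ and all $S\subseteq V(G)$ with $|S|\leq h$;
\item[(P2)] for all $P\subseteq V_1$ and $Q\subseteq V_2$ of size at most $h-1$, the bipartite subgraph of $G$ between $N_1(Q)\setminus P$ and $N_2(P)\setminus Q$ is connected.
\end{itemize}

\begin{claim}\label{cl:typ}
For every $h\geq2$ there is $C$ such that, if $np^h\geq C\ln n$, then whp $G_{n,p}$ is $h$-typical.
\end{claim}

\begin{proof}
Fix a balanced partition. By the Chernoff bound, whp $|N_i(S)|\geq np^{|S|}/4$ for all $S$ with $|S|\leq h$. This gives (P1).

Fix $P,Q$ and expose the edges that meet $P\cup Q$. This determines the two sets in (P2), but not the edges between them. Suppose that their sizes $a_1,a_2$ are at least $a=np^{h-1}/5$. If the bipartite graph is disconnected, then some non-empty union of components has $i$ and $j$ vertices in the two parts, where $i/a_1+j/a_2\leq1$. It is separated from the rest by
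$$
i(a_2-j)+j(a_1-i)\geq(ia_2+ja_1)/2\geq a(i+j)/2
$$
non-edges. So the probability of this event is at most $\sum_{k\geq1}n^ke^{-pak/2}$, which is $o(n^{-2h})$ for large $C$. The union bound over $P,Q$ gives (P2).
\end{proof}

\begin{claim}\label{cl:finish}
Let $G$ be an $s$-typical graph on $n$ vertices.
\begin{enumerate}
\item $\wsat(G,K_{s,t})\geq\wsat(n,K_{s,t})$.
\item A subgraph of $G$ that contains all edges between $V_1$ and $V_2$ and a copy of $K_s$ inside $V_1$ is weakly $K_{s,t}$-saturated in $G$.
\end{enumerate}
\end{claim}

\begin{proof}
For a non-edge $ab$ of $G$, take a set $I$ of $d$ neighbours of $a$ and a set $W$ of $w$ common neighbours of $I+b$. The move shows that $G$ is weakly $K_{s,t}$-saturated in $K_n$, which gives the first part.

For the second part, suppose that $a\in V_1$ is joined by present edges to a $d$-set $I\subseteq V_1$. Then every other edge $ab$ inside $V_1$ can be added, using $W\subseteq N_2(I+b)$. This applies first to the vertices of the clique. It then applies to all vertices of $N_1(I_0)$, where $I_0$ is a $d$-subset of the clique. By (P1), every remaining vertex of $V_1$ has $d$ neighbours in $N_1(I_0)$, so all edges inside $V_1$ can be added. Finally, an edge $ab$ inside $V_2$ is added using $I\subseteq N_1(\{a\})$ and $W\subseteq N_1(I+b)$.
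\end{proof}

\subsection{Stresses}

Let $V$ be a set of $n$ vertices. Assign to each $v\in V$ a vector $x_v=(x_{v,1},\ldots,x_{v,d})$ of indeterminates, and let $\K$ be the field of rational functions in all of them over $\mathbb{Q}$. Set
$$
\D=\Big\{\alpha\in\K^V:\ \sum_{v}\alpha(v)x_v=0\Big\}.
$$
For $Y\subseteq V$, we identify $\K^Y$ with the space of vectors supported in $Y$, and put $\D[Y]=\D\cap\K^Y$. Any $d$ of the vectors $x_v$ are independent. Hence $\dim\D[Y]=\max\{0,|Y|-d\}$. Moreover, if $|Y|\geq s$, then every vertex of $Y$ lies in the support of some vector from $\D[Y]$.

A \emph{stress} of a graph $G$ on $V$ is a symmetric $V\times V$ matrix whose rows belong to $\D$ and whose non-zero entries occur only on edges of $G$. Let $\Sigma(G)$ be the space of stresses, and let $\rk(G)=e(G)-\dim\Sigma(G)$. Write $\alpha\cdot\beta=\alpha\beta^{T}+\beta\alpha^{T}$. If $\alpha,\beta\in\D$ have disjoint supports that are completely joined in $G$, then $\alpha\cdot\beta\in\Sigma(G)$. These are the linear dependencies used in~\cite{Kalai,KMM}.

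The next claim is proved by a specialisation similar to the rigid partitions of~\cite{KLM}.

\begin{claim}\label{cl:rank}
We have $\rk(K_n)\geq\rho(n)$. If $p\geq C\ln n/n$ and $C$ is large enough, then whp $\rk(G_{n,p})\geq\rho(n)$.
\end{claim}

\begin{proof}
Split $V$ into $d$ almost equal classes. In both cases we may assume that each class induces a connected non-bipartite graph, and that the bipartite graph between any two classes is connected.

The number $\rk(G)$ is the rank of the linear map $\omega\mapsto(\sum_v\omega_{uv}x_v)_{u\in V}$ on $\K^{E(G)}$. Substitute the $i$-th standard basis vector for $x_v$ whenever $v$ is in the $i$-th class. This cannot increase the rank. The matrix of the map becomes block diagonal, and its blocks are the unsigned incidence matrices of the graphs inside the classes and between pairs of classes. Blocks of the first kind have full row rank, and those of the second kind have row rank one less than full. The total rank is $dn-\binom d2$.
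\end{proof}

\subsection{Pivotal steps}

Let $H$ be weakly $K_{s,t}$-saturated in $G$, and fix a corresponding sequence $H=H_0\subset H_1\subset\ldots\subset H_m=G$. Step $i$ adds an edge $a_ib_i$ and completes a copy of $K_{s,t}$ with parts $A_i\ni a_i$ and $Y_i+b_i$, where $|A_i|=s$ and $|Y_i|=w$. Let $\alpha_i$ span the one-dimensional space $\D[A_i]$, and let
$$
L_i=\mathrm{span}(\alpha_1,\ldots,\alpha_i),\qquad L_0=0.
$$
We call step $i$ \emph{pivotal} if $L_i\neq L_{i-1}$. The \emph{cost} of a pivotal step is
$$
c_i=q-\dim(L_{i-1}\cap\D[Y_i]).
$$
It is non-negative, since $\dim\D[Y_i]=q$.

\begin{lemma}\label{lm:cost}
We have $e(H)\geq\rk(G)+\sum c_i$, where the sum is over the pivotal steps.
\end{lemma}

\begin{proof}
Let $L_i\cdot\D$ be the span of all products $\alpha\cdot\beta$ with $\alpha\in L_i$ and $\beta\in\D$. Put $T_i=\Sigma(H_i)\cap(L_i\cdot\D)$, so that $T_{i-1}\subseteq T_i$.

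Choose $\beta\in\D[Y_i+b_i]$ with $\beta(b_i)\neq0$. Then $\alpha_i\cdot\beta$ belongs to $T_i$ and is non-zero on $a_ib_i$, so it is not a stress of $H_{i-1}$. Hence
$$
\dim T_i\geq\dim(T_i\cap\Sigma(H_{i-1}))+1\geq\dim T_{i-1}+1.
$$

Now suppose that step $i$ is pivotal. All edges between $A_i$ and $Y_i$ belong to $H_{i-1}$. Therefore $T_i\cap\Sigma(H_{i-1})$ contains both $T_{i-1}$ and $\alpha_i\cdot\D[Y_i]$. The natural map from $\D\cdot\D$ to the symmetric square of $\D/L_{i-1}$ kills $T_{i-1}$. Since $\alpha_i\notin L_{i-1}$, it kills $\alpha_i\cdot\beta$ only if $\beta\in L_{i-1}$. So the image of $\alpha_i\cdot\D[Y_i]$ has dimension $c_i$, and $\dim T_i\geq\dim T_{i-1}+c_i+1$.

Summing over all steps gives $\dim\Sigma(G)\geq m+\sum c_i$. It remains to note that $e(H)=e(G)-m$.
\end{proof}

Let $X=A_1\cup\ldots\cup A_m$. We record two simple facts.
\begin{itemize}
\item[(F1)] Every added edge meets $X$, so all edges of $G$ inside $V\setminus X$ belong to $H$.
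\item[(F2)] If $A_i$ contains a vertex outside $A_1\cup\ldots\cup A_{i-1}$, then step $i$ is pivotal.
\end{itemize}

\section{Proof of Theorem~\ref{th1}}\label{sc:1}

In this section we assume only that $t>s$, so that the results also apply to $K_{s,s+1}$.

\subsection{Upper bound}

\begin{proposition}\label{pr:upper}
Let $t>s$, and let $G$ be an $h$-typical graph on $n$ vertices, where $h=\max\{t-1,s+1\}$. Then
$$
\wsat(G,K_{s,t})\leq\min\Big\{\rho(n)+q^2,\ d(n-s)+\binom t2\Big\}.
$$
\end{proposition}

\begin{proof}
We choose the edges of the initial graph $H$ as we go along.

\emph{Step 1.} By (P1), we can greedily find a clique $D\subseteq V_1$ of size $w$ and a set $Y\subseteq N_2(D)$ of size $w$. We make all edges between $D$ and $Y$, and a copy of $K_s$ in $D$, present in one of two ways. They are modelled on constructions from~\cite{MS} and~\cite{KMM}, respectively.

The first way is to put all these $w^2+\binom s2$ edges in $H$.

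The second way is to put in $H$ all edges inside $D$, all edges between $D$ and an $s$-set $Y'\subseteq Y$, and the edges between $Y\setminus Y'$ and a $d$-set $I\subset D$. An edge $yr$ with $y\in Y\setminus Y'$ and $r\in D\setminus I$ is then added by the move with $W=(D\setminus(I+r))\cup Y'$. This uses $\binom w2+sw+d(w-s)$ edges.

In Steps 2 and 3, every vertex outside $D\cup Y$ will contribute exactly $d$ edges to $H$. Adding $d(n-2w)$ to the two numbers above gives the two bounds in the statement.

\emph{Step 2.} Write $D=P+r_0$ and $Y=Q+b_0$, where $|P|=|Q|=w-1\geq d$. Join each vertex of $N_2(P)\setminus Y$ in $H$ to $d$ vertices of $P$. The move with $W=Y$ adds its remaining edges to $P$. Similarly, join each vertex of $N_1(Q)\setminus D$ to $d$ vertices of $Q$, and add its remaining edges to $Q$ using $W=D$. Now all edges between $P$ and $N_2(P)$, and between $Q$ and $N_1(Q)$, are present.

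Consider the bipartite subgraph $\Gamma$ of $G$ between $N_1(Q)\setminus P$ and $N_2(P)\setminus Q$. Its edge $r_0b_0$ is present. Suppose that $rb$ and $r'b$ are edges of $\Gamma$ with $b\in V_2$, and that $rb$ is present. Then $r'b$ can be added by the move with $I\subseteq Q$ and $W=P+r$. The same holds for two edges that share a vertex of $V_1$. By (P2), the graph $\Gamma$ is connected. So all edges of $G$ between $N_1(Q)$ and $N_2(P)$ can be added.

\emph{Step 3.} Let $R=N_1(Q)$. This set contains $P$, and by (P1) every vertex of $V_2$ has at least $d$ neighbours in it. Suppose that $S+v\subseteq P$, where $v\notin S$, and that all edges between $R$ and $N_2(S+v)$ are present. We extend this to $N_2(S)$.

Let $b\in N_2(S)\setminus N_2(S+v)$. Choose a set $I$ of $d$ neighbours of $b$ in $R$ such that $I\subseteq S$ or $I\supseteq S$, and put the edges between $b$ and $I$ in $H$. For any other neighbour $r\in R$ of $b$, we have
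$$
|S\cup I\cup\{v,r\}|\leq\max\{|S|,d\}+2\leq h.
$$
By (P1), this set has $w$ common neighbours in $V_2$. They lie in $N_2(S+v)$, so their edges to $I+r$ are present, and the move adds $br$.

Removing the vertices of $P$ one at a time in this way, we obtain all edges between $N_1(Q)$ and $V_2$. We then repeat the argument with the sides exchanged, with $V_2$ in place of $R$ and $Q$ in place of $P$. This gives all edges between $V_1$ and $V_2$, and Claim~\ref{cl:finish} completes the proof.
\end{proof}

Let $t\geq s+2$, so that $h=t-1$. Claims~\ref{cl:typ} and~\ref{cl:finish}, Proposition~\ref{pr:upper} and the lower bound in~\eqref{eq:kmm} show that, in the first part of Theorem~\ref{th1}, whp
$$
0\leq\Delta\leq q^2-\binom{q+1}{2}=\binom q2.
$$
For $s=2$, the second bound in Proposition~\ref{pr:upper} equals $\wsat(n,K_{2,t})$ by~\cite{MMT}, so $\Delta=0$. For $t\leq2s$, the equality $\Delta=0$ follows from Proposition~\ref{pr:complete} below.

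\subsection{Lower bound in the complete graph}\label{sc:complete}

We need one consequence of the algebraic independence of the $x_{v,k}$. It is in the spirit of Whiteley's work on generic liftings of hypergraphs~\cite{Wh}.

\begin{claim}\label{cl:generic}
If step $i$ is pivotal and some vector of $L_i\setminus L_{i-1}$ is supported in a set $Y$, then $\K^{A_i}\subseteq L_{i-1}+\K^Y$.
\end{claim}

\begin{proof}
Write this vector as $\phi=\sum_j\lambda_j\alpha_j$, where $j$ runs over the pivotal steps up to $i$. These $\alpha_j$ are linearly independent, and $\lambda_i\neq0$. Let $\xi\in\K^V$ be orthogonal to $L_{i-1}+\K^Y$. It suffices to show that $\xi$ vanishes on $A_i$.

Since $\xi$ is orthogonal to $\phi$, it is also orthogonal to $\alpha_i$. So, for each $j$, the restriction of $\xi$ to $A_j$ is orthogonal to the only linear dependency among the vectors $x_u$, $u\in A_j$. Hence there is $\ell_j\in\K^d$ such that $\xi(u)=\langle\ell_j,x_u\rangle$ for all $u\in A_j$.

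Let $\partial=\partial/\partial x_{v,k}$. Differentiating $\sum_u\alpha_j(u)x_u=0$ and taking the inner product with $\ell_j$, we get $\langle\xi,\partial\alpha_j\rangle=-\alpha_j(v)\ell_{j,k}$. The vector $\partial\phi$ is supported in $Y$, and $\langle\xi,\alpha_j\rangle=0$ for all $j$. Therefore
$$
0=\langle\xi,\partial\phi\rangle=-\sum_j\lambda_j\ell_{j,k}\,\alpha_j(v).
$$
This holds for every $v$, so $\lambda_j\ell_{j,k}=0$ for all $j$ and $k$. In particular $\ell_i=0$, as required.
\end{proof}

\begin{proposition}\label{pr:complete}
If $s<t\leq2s$ and $n$ is large, then $\wsat(n,K_{s,t})=\rho(n)+q^2$.
\end{proposition}

\begin{proof}
The upper bound is Proposition~\ref{pr:upper} with $G=K_n$. For the lower bound, let $H$ be weakly $K_{s,t}$-saturated in $K_n$. By (F1), we may assume that $|X|\geq n/2$. Then there are at least $n/(2s)$ pivotal steps, by (F2). By Claim~\ref{cl:rank} and Lemma~\ref{lm:cost}, it suffices to show that $\sum c_i\geq q^2$. Let
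$$
\gamma_i=\max_{|Y|=w}\dim(L_i\cap\D[Y]).
$$
If $\gamma_m<q$, then every pivotal step has positive cost and we are done. So assume that $\gamma_m=q$. Call a pivotal step \emph{rising} if $\gamma_i=\gamma_{i-1}+1$, and \emph{flat} if $\gamma_i=\gamma_{i-1}$. There are exactly $q$ rising steps.

A flat step $i$ has cost at least $q-\gamma_{i-1}$, which is the number of rising steps after it. We claim that a rising step $i$ has cost at least $q-z_i$, where $z_i=\dim L_{i-1}-\gamma_{i-1}$ is the number of flat steps before it. When these bounds are added up, the contributions of the pairs formed by a flat step and a later rising step cancel, and we get $\sum c_i\geq q^2$.

To prove the claim, take a $w$-set $Y$ with $\dim(L_i\cap\D[Y])=\gamma_{i-1}+1$. Then $\dim(L_{i-1}\cap\D[Y])=\gamma_{i-1}$, and Claim~\ref{cl:generic} applies to $Y$. Let $k=|A_i\setminus Y|$. For each $v\in A_i\setminus Y$, the space $L_{i-1}$ contains a vector whose only non-zero entry outside $Y$ is at $v$. So $M=L_{i-1}\cap\K^{Y\cup A_i}$ has dimension at least $\gamma_{i-1}+k$.

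The vectors of $M$ that vanish on $A_i$ lie in $\D[Y\setminus A_i]$. This space has dimension $\max\{0,q-s+k\}\leq k$, because $q\leq s$. Thus restriction to $A_i$ has rank at least $\gamma_{i-1}$ on $M$, and hence on $L_{i-1}$. Since $Y_i$ is disjoint from $A_i$, the space $L_{i-1}\cap\D[Y_i]$ lies in the kernel of this restriction. Its dimension is therefore at most $z_i$, as claimed.
\end{proof}

\subsection{Lower bound in the random graph}\label{sc:sparse}

We now prove the second part of Theorem~\ref{th1} for all $t>s$. Note that $w\geq2$. Put
$$
x=\big\lfloor(50np^w)^{-1/(w-1)}\big\rfloor,\qquad a=\Big\lfloor\frac{x}{4\ln n}\Big\rfloor.
$$
The assumptions on $p$ imply that $\ln n\ll x\leq n/2$.

\begin{claim}\label{cl:dense}
Whp no set of $x$ vertices of $G_{n,p}$ spans at least $w(x-a)$ edges.
\end{claim}

\begin{proof}
Since $a\leq x/2$, the expected number of such sets is at most
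$$
\Big(\frac{en}{x}\Big)^x\Big(\frac{e\,xp}{w}\Big)^{w(x-a)}\leq(en)^a\Big[e\Big(\frac ew\Big)^wnp^wx^{w-1}\Big]^{x-a}.
$$
The expression in square brackets is at most $e^{-2}$, and $(en)^a\leq e^{x/2}$. So the expectation is at most $e^{-x/2}\to0$.
\end{proof}

Let $G=G_{n,p}$ satisfy Claims~\ref{cl:rank} and~\ref{cl:dense}. By the Chernoff bound, we may also assume that every set of at least $n/2$ vertices spans at least $n^2p/16$ edges. Let $H$ be weakly $K_{s,t}$-saturated in $G$. We show that
\begin{equation}\label{eq:excess}
e(H)\geq\rho(n)+\frac{x}{4s\ln n}.
\end{equation}
If $|X|<n/2$, then $e(H)\geq n^2p/16$ by (F1), and~\eqref{eq:excess} follows. So assume that $|X|\geq n/2\geq x$.

Order the vertices of $X$ by the first step $i$ at which they appear in $A_i$. Each such step is pivotal by (F2). If its cost is zero, then $\D[Y_i]\subseteq L_{i-1}$. Since $|Y_i|=w\geq s$, every vertex of $Y_i$ then lies in the support of a vector from $L_{i-1}$, and so $Y_i\subseteq A_1\cup\ldots\cup A_{i-1}$. In this case each vertex that first appears at step $i$ has at least $w$ earlier neighbours in $G$.

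Consequently, all but at most $s\sum c_i$ vertices of $X$ have $w$ earlier neighbours. Applying Claim~\ref{cl:dense} to the first $x$ vertices of $X$, we get $s\sum c_i\geq a+1$. Now Lemma~\ref{lm:cost} gives~\eqref{eq:excess}. Since $\wsat(n,K_{s,t})=\rho(n)+O(1)$ by~\eqref{eq:kmm}, and $x/\ln n\to\infty$, this completes the proof of Theorem~\ref{th1}.

\section{Proof of Theorem~\ref{th2}}\label{sc:2}

\subsection{Upper bound}

We treat all balanced complete bipartite graphs at once. The first part of Theorem~\ref{th2} follows from the case $s=2$ of the next proposition, together with Claims~\ref{cl:typ} and~\ref{cl:finish} and with~\eqref{eq:bal}. Step 3 of the previous construction has to be refined, as sets of $s+1$ vertices need no longer have common neighbours.

\begin{proposition}\label{pr:balanced}
If $t=s$ and $G$ is an $s$-typical graph on $n$ vertices, then $\wsat(G,K_{s,s})\leq\rho(n)$.
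\end{proposition}

\begin{proof}
Put in $H$ a copy of $K_s$ inside $V_1$, which exists by (P1). Fix a $d$-set $D\subseteq V_1$. Every vertex outside $D$ will contribute $d$ further edges, so that
$$
e(H)=\binom s2+d(n-d)=\rho(n).
$$
By Claim~\ref{cl:finish}, it is enough to obtain all edges between $V_1$ and $V_2$.

Join every vertex of $N_2(D)$ to $D$, and every vertex of $V_1\setminus D$ to $d$ vertices of $N_2(D)$. The move with $W=D$ adds all remaining edges between $V_1$ and $N_2(D)$.

Suppose that $S+v\subseteq D$, where $v\notin S$, and that all edges between $V_1$ and $N_2(S+v)$ are present. As before, it suffices to extend this to $N_2(S)$. Let $b\in N_2(S)\setminus N_2(S+v)$, and let $R=N_1(\{b\})$. Note that $v\notin R$. Choose a $(d-1)$-set $J$ with $S\subseteq J\subseteq R$, and a vertex $r_0\in R\setminus J$. Put the $d$ edges between $b$ and $J+r_0$ in $H$.

Let $P=J+v$. All edges between $V_1$ and $N_2(P)\subseteq N_2(S+v)$ are present. For a $(d-1)$-set $E\subseteq N_2(P)$, define
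$$
R_E=N_1(E+b)\setminus P.
$$
Suppose that $r,r'\in R_E$ have a common neighbour $y\in N_2(P)\setminus E$ and that $br$ is present. Then $br'$ can be added by the move with $I=J+r$ and $W=E+y$. By (P2), applied to $P$ and $Q=E+b$, the bipartite graph between $R_E$ and $N_2(P)\setminus E$ is connected. Hence, as soon as one edge between $b$ and $R_E$ is present, all of them can be added.

By (P1), the sets $R_E$ and $R_{E'}$ intersect whenever $E$ and $E'$ differ in one element. Also by (P1), every $r\in R\setminus J$ has $d-1$ neighbours in $N_2(P)$, and so belongs to some $R_E$. Starting from $br_0$, we therefore obtain all edges between $b$ and $V_1$.
\end{proof}

\subsection{Lower bound}

Let $\ln n/n\ll p\ll1/\sqrt{n\ln n}$ and $G=G_{n,p}$. Set
$$
m=\big\lfloor10^{-4}\min\{p^{-2},n^2p\}\big\rfloor.
$$
We use the Chernoff bound in the following form: a binomial random variable with mean $\mu$ is at least $z$ with probability at most $2^{-z}$, provided that $z\geq6\mu$. Call a pair of vertices \emph{closable} in a graph if it is joined there by a path of length 3.

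\begin{claim}\label{cl:closable}
Whp every subgraph of $G$ with at most $m$ edges has fewer than $m/(16p)$ closable pairs.
\end{claim}

\begin{proof}
Let $e(U,U')$ be the number of pairs $(u,u')\in U\times U'$ that are adjacent in $G$. By the Chernoff bound and the union bound, whp $G$ has maximum degree at most $2np$, and all $U,U'\subseteq V$ satisfy
$$
e(U,U')\leq12p|U||U'|+8(|U|+|U'|)\ln n.
$$
Let $H\subseteq G$ have at most $m$ edges, and let $U_i$ be the set of vertices whose degree in $H$ lies in $[2^i,2^{i+1})$. Then $\sum_i2^i|U_i|\leq2m$, and the sum of $2^i$ over the non-empty classes is at most $4np$. Counting paths of length 3 by their middle edge, we see that the number of closable pairs is at most
$$
\sum_{i,j}2^{i+j+2}e(U_i,U_j)\leq192pm^2+512\,mnp\ln n.
$$
The first term is at most $m/(50p)$, and the second is $o(m/p)$.
\end{proof}

Fix any graph $H_0$ on $V$ with at most $m/(30\ln n)$ edges, and explore $G$ as follows. Start with $H=H_0$. While $H$ has fewer than $m$ edges and some pair outside $H_0$ is closable in $H$ and has not been examined, examine the first such pair, and add it to $H$ if it is an edge of $G$.

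Each examination succeeds with probability $p$, independently of the previous ones. So the probability of at least $m/2$ successes among the first $m/(16p)$ examinations is at most $2^{-m/2}$. There are at most $e^{m/15}$ choices of $H_0$. Hence whp this happens for none of them.

Assume that this is the case, that Claim~\ref{cl:closable} holds, and that $e(G)\geq m$. Suppose that one of the graphs $H_0$ is weakly $K_{2,2}$-saturated in $G$. Then its exploration cannot run out of pairs early, and it ends with a graph $H\subseteq G$ that has $m$ edges. Every examined pair is closable in $H$. So there were fewer than $m/(16p)$ examinations, and at least $m-e(H_0)\geq m/2$ of them succeeded. This is a contradiction. Thus whp $\wsat(G,K_{2,2})>m/(30\ln n)$, which completes the proof of Theorem~\ref{th2}.

\section{Proof of Theorem~\ref{th3}}\label{sc:3}

If $p\geq C(\ln n/n)^{1/t}$, then whp $G_{n,p}$ is $t$-typical. Stability follows from~\eqref{eq:bal}, Claim~\ref{cl:finish}, and Proposition~\ref{pr:balanced} for $t=s$ or Proposition~\ref{pr:upper} for $t=s+1$. The lower bound for $t=s+1$ was proved in Section~\ref{sc:sparse}.

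It remains to prove the lower bound for $t=s$. Let $\kappa=d+1/s$, so that $p\leq n^{-1/\kappa-\varepsilon}$. Fix a constant $\ell$ that is large in terms of $s$, $K$ and $\varepsilon$. Whp $G=G_{n,p}$ has minimum degree at least $2K+\ell$.

Suppose that $H$ is weakly $K_{s,s}$-saturated in $G$ and has at most $Kn$ edges. Take a vertex $v$ of degree at most $2K$ in $H$. Let $vb_1,\ldots,vb_\ell$ be the first $\ell$ edges added at $v$, and let $F_i$ be the copy of $K_{s,s}$ completed by $vb_i$. Denote its parts by $A\ni v$ and $B\ni b_i$. Let $J_0$ be the star of $H$ at $v$, and let $J_i=J_{i-1}\cup F_i$.

All vertices of $B$ other than $b_i$ belong to $J_{i-1}$, and the edge $vb_i$ does not. Let $k\leq d$ be the number of vertices of $A$ outside $J_{i-1}$. If $b_i$ belongs to $J_{i-1}$, then $J_i$ has $k$ new vertices and at least $ks$ new edges. Otherwise it has $k+1$ new vertices and at least
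$$
ks+(s-k)=(k+1)d+1\geq\kappa(k+1)
$$
new edges. Hence the number $y$ of vertices of $J_\ell$ satisfies
$$
\ell\leq y\leq s\ell+2K+1,\qquad e(J_\ell)\geq\kappa(y-2K-1).
$$
For each such $y$, the expected number of subgraphs of $G$ with these parameters is $O\big(n^{y-(1+\kappa\varepsilon)(y-2K-1)}\big)$. This tends to zero when $\ell$ is large, so whp no such $H$ exists.

\section{Discussions and remaining questions}\label{sc:further}

For $s\geq3$ and $t>2s$, Theorem~\ref{th1} leaves open whether the bounded difference is actually zero.

\begin{conjecture}
For all $s\geq2$ and $t\geq s+2$, there is $C$ such that~\eqref{eq:stab} holds whp for $F=K_{s,t}$ whenever $p\geq C(\ln n/n)^{1/(t-1)}$.
\end{conjecture}

The analogous statement for random subgraphs of $K_{n,n}$ does follow from our construction. Without the edges inside $D$, the first version of Steps 1--3 uses only edges between $V_1$ and $V_2$. It starts from $d(2n-d)+q^2$ edges, which equals $\wsat(K_{n,n},K_{s,t})$ by the theorem of Moshkovitz and Shapira~\cite{MS}.

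The exponent of the threshold remains unknown for $K_{s,s}$ with $s\geq3$, and for $K_{s,s+1}$ with $s\geq 2$. The smallest open case is $K_{2,3}$, where the threshold lies between $n^{-1/2+o(1)}$ and $n^{-1/3+o(1)}$. For balanced graphs all costs in Lemma~\ref{lm:cost} vanish, so a different argument is needed to decide whether the exponent $1/s$ in Theorem~\ref{th3} is optimal.

Finally, in each of Theorems~\ref{th1} and~\ref{th2} the two bounds on $p$ differ by a factor of order $\ln n$. Is the threshold for the 4-cycle of order exactly $n^{-1/2}$? Does the logarithmic factor in the threshold for $K_{s,t}$, $t\geq s+2$, depend on $s$?

\end{document}
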